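\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\WW}{\mathcal W}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[A uniform vanishing theorem for Veronese syzygies]{A uniform vanishing theorem for the syzygies of Veronese embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification (2020): 13D02, 14F17, 14N05}

\begin{document}

\begin{abstract}
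Ein, Erman and Lazarsfeld conjectured where each row of the Betti table of the $d$-th Veronese embedding of $\PP^n$ begins and ends. We prove, in characteristic zero, an explicit vanishing theorem which requires no relation between $n$ and $d$. Outside any fixed proportion of the rows at the top and the bottom of the table, it gives the conjectured bounds up to a factor $n^{O(\log d)}$. It follows that the conjecture holds on the logarithmic scale whenever $n$ and $d$ both tend to infinity. When $d$ is comparable to $n$, our vanishing range is exponential in $n$ with the optimal exponent. The vanishing extends to powers of an ample and base point free line bundle on any projective variety. The proof applies the Bochner method to a family of homogeneous metrics on the syzygy bundle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L$ be a very ample line bundle on a projective variety $X$ of dimension $n$. A basic problem about the Veronese map is to decide which graded Betti numbers of $(X,L^d)$ are forced to vanish. M. Green \cite{Gr} proved that $(\PP^n,\OO(d))$ satisfies property $N_d$. E. Park \cite{EP} extended this to arbitrary $(X,L)$ for large $d$, by showing that property $N_p$ passes from projective space to $X$. Property $N_p$, however, only describes the part of the resolution before the first nonlinear syzygy. This paper studies all the rows of the Betti table. We first fix the notation for them.

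\begin{definition}
Let $n\ge1$, $d\ge2$ and $S=\CC[x_0,\dots,x_n]$. We write $K_p(e)$ for the homology of the Koszul complex
\[
\textstyle\bigwedge^{p+1}S_d\otimes S_{e-d}\longrightarrow \bigwedge^{p}S_d\otimes S_{e}\longrightarrow \bigwedge^{p-1}S_d\otimes S_{e+d}.
\]
Thus $K_p(qd+b)$ is the Koszul cohomology group $K_{p,q}(\PP^n,\OO(b);\OO(d))$, and the groups $K_p(qd)$ form the $q$-th row of the Betti table of the Veronese variety. Put
\[
\sigma=(n+1)(d-1),\qquad c=\binom{n+d}{d}-n-1 .
\]
For $e=m(d-1)+r$ with $m\geq 0$ and $0\le r\le d-2$, put
\[
D(e)=\binom{m+d}{m}-\binom{m+d-r-1}{m}-m .
\]
\end{definition}

The groups $K_p(e)$ vanish unless $0\le e\le\sigma$ and $0\le p\le c$. The following theorem extends work of Ottaviani--Paoletti \cite{OP} and Ein--Lazarsfeld \cite{EL}.

\begin{theorem}[L. Ein, D. Erman and R. Lazarsfeld, {\cite[Theorem 2.1]{EEL}}]\label{thm:EEL}
If $0\le e\le\sigma$, then $K_p(e)\ne0$ for all $p$ in the nonempty interval
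\[
D(e)\le p\le c-D(\sigma-e).
\]
\end{theorem}

For $0\le e\le\sigma$, let $p_-(e)$ and $p_+(e)$ be the smallest and the largest $p$ with $K_p(e)\neq0$.

\medskip
\noindent{\bf Conjecture} (\cite{EL}, \cite[\S2]{EEL}). For all $n$, $d$ and $0\le e\le\sigma$,
\[
p_-(e)=D(e)\quad\text{and}\quad c-p_+(e)=D(\sigma-e).
\]

The conjecture is known for $n\le2$ (see \cite{OP,EL}) and for $d=2$ (see \cite{JPW}). The extreme rows are treated in \cite{EL,Ke}. The equality $p_-(2d)=3d-2$, for $n\geq2$ and $d\geq3$, is the Ottaviani--Paoletti conjecture. It is proved for $d=3$ in \cite{Vu} and for $d=4$ in \cite{V4}.

For a general row, the argument of Green gives $p_-(e)\ge e-d+1$, and Bruns, Conca and R\"omer \cite{BCR} improved this by one for $e\ge 2d$. When $n$ is fixed and $d$ is large, the true order of growth was found by J. Park.

\begin{theorem}[J. Park, {\cite[Theorem 1.2]{JP}}]\label{thm:JP}
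If $2\le q\le n+1$ and $d+b\ge0$, then $K_p(qd+b)=0$ for
\[
0\le p\le\frac{d^{q-1}+bd^{q-2}}{n!}.
\]
\end{theorem}

\begin{remark}
These bounds are very far from the conjecture once the dimension grows with the degree. Suppose that $d=n$ and $q=n/2$. Then $D(qd)$ is exponential in $n$. The bound of \cite{BCR} is quadratic in $n$, and the bound in Theorem \ref{thm:JP} is less than $1$.
\end{remark}

Our first main theorem holds uniformly in $n$ and $d$. For $2\le m\le n+1$ define
\[
J(m)=\left\lceil\frac{2n}{m-1}\,\log\Big(1+\frac{2d(m-1)}{d+n-m+1}\Big)\right\rceil,
\qquad
N(m)=\frac{\binom{m-1+d}{m-1}}{\binom{m-1+J(m)}{m-1}} .
\]

\begin{theorem}\label{thm:main}
Let $2\le m\le n+1$ and $e\ge m(d-1)$. Then
\[
K_p(e)=0\quad\text{and}\quad K_{c-p}(\sigma-e)=0\qquad\text{for all }p<N(m).
\]
\end{theorem}

For $m=\lfloor e/(d-1)\rfloor$, the conjectured value satisfies
\begin{equation}\label{eq:D}
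\binom{m-1+d}{m-1}-m\le D(e)\le\frac{m+d}{m}\binom{m-1+d}{m-1}.
\end{equation}
Moreover $J(m)$ grows only logarithmically when $m$ is proportional to $n$. This leads to the following approximate form of the conjecture.

\begin{corollary}\label{cor:main}
Let $0<\eta<1/2$. There is a constant $C$, depending only on $\eta$, such that the following hold for $n\ge2/\eta$, $d\ge2$ and $\eta\sigma\le e\le(1-\eta)\sigma$.
\begin{enumerate}
\item We have
\begin{gather*}
n^{-C\log d}\,D(e)\le p_-(e)\le D(e),\\
n^{-C\log d}\,D(\sigma-e)\le c-p_+(e)\le D(\sigma-e).
\end{gather*}
\item If $n$ and $d$ both tend to infinity, at arbitrary rates, then uniformly in $e$
\[
\frac{\log p_-(e)}{\log D(e)}\longrightarrow1
\qquad\text{and}\qquad
\frac{\log (c-p_+(e))}{\log D(\sigma-e)}\longrightarrow1 .
\]
\end{enumerate}
\end{corollary}

We do not prove the conjecture itself. In particular, our bounds give nothing new on property $N_p$.

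The same vanishing range holds for every projective variety. Besides the dimension, it depends only on the regularity of the structure sheaf.

\begin{theorem}\label{thm:X}
Let $X$ be a projective variety of dimension $n\ge1$ and let $L$ be an ample and base point free line bundle on $X$. Let $\rho\ge0$ be an integer such that $H^i(X,L^{\rho-i})=0$ for all $i\ge1$. If $2\le m\le n+1$ and $qd-\rho\ge m(d-1)$, then
\[
K_{p,q}(X,L^d)=0\qquad\text{for all }p<N(m).
\]
\end{theorem}

We deduce these results from a vanishing theorem for the tensor powers of the syzygy bundle
\[
M=\ker\big(S_d\otimes\OO_{\PP^n}\longrightarrow\OO_{\PP^n}(d)\big).
\]

\begin{theorem}\label{thm:tensor}
Let $1\le i\le n$ and $1\le J\le d$ be integers, and put
\[
R=\binom{i+d}{d}\Big/\binom{i+J}{J},\qquad B=\binom{n+J}{J}\Big/\binom{n-i+J}{J}.
\]
Then $H^i(\PP^n,M^{\otimes k}(b))=0$ for all integers $b$ and $k\ge0$ such that
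\begin{equation}\label{eq:tensor}
k<\frac RJ\left(\frac{b+n+1}{d}\,(n-i+J)(B-1)-i(n-i)\right).
\end{equation}
\end{theorem}

The proof is differential geometric. The fiber of $M$ at a point is filtered by the order of vanishing at that point. For the metric induced from $S_d$, all the curvature of $M$ lies on the forms vanishing to first order, so a few tensor factors already contribute a large negative curvature term. We rescale the metric on the graded pieces in order to spread the curvature over all orders of vanishing. A Casimir computation then bounds the curvature term in the Bochner formula for $(n,i)$-forms. At most $i$ of the $k$ tensor factors contribute a term involving $n$, and the others behave as they would on $\PP^i$. It remains to choose the scaling factors, which is an elementary problem.

Rescaling the graded pieces of a homogeneous bundle is familiar from the study of invariant Hermitian--Einstein metrics, see for instance \cite{AG}. For $i=n$ our metric is the Hermitian--Einstein metric of $M$. For $i<n$ it is adapted to the cohomological degree. The reduction of Theorem \ref{thm:X} to projective space is in the spirit of \cite{EP} and \cite{BCR}, and uses the spectral sequence argument of Raicu \cite[Appendix]{Ra}.

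\begin{example}
Let $n=d=100$ and consider the row $q=50$. The conjecture says that it begins at $p\approx2\cdot10^{40}$. By \cite{BCR} it vanishes for $p\le4901$. Theorem \ref{thm:tensor} with $i=50$, $J=6$ and $b=0$, together with Lemma \ref{lem:inject} below, shows that it vanishes for $p\le10^{34}$.
\end{example}

\noindent{\bf Organization of the paper.} Section 2 collects the cohomological criteria and an eigenvalue estimate. In Section 3 we compute the curvature of our metrics and prove Theorems \ref{thm:tensor} and \ref{thm:main}. Corollary \ref{cor:main} and Theorem \ref{thm:X} are proved in Section 4, which also discusses some special cases.

\medskip
\noindent{\bf Notations.} We work over $\CC$. The results then hold over any algebraically closed field of characteristic zero. Logarithms are natural, and $\partial_a=\partial/\partial x_a$.

\section{Preliminaries}

\subsection{Koszul cohomology and the syzygy bundle}
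We use the duality
\begin{equation}\label{eq:dual}
\dim K_p(e)=\dim K_{c-p}(\sigma-e),
\end{equation}
which holds for all $p$ and $e$ by \cite[Proposition 4.4]{BCR}. We also need the following standard fact.

\begin{lemma}\label{lem:inject}
Let $p\geq 0$ and $1\le i\le n$. If $H^i(\PP^n,M^{\otimes(p+i)}(e-id))=0$, then $K_p(e)=0$.
\end{lemma}

\begin{proof}
Consider the exact sequences
\[
\textstyle 0\to\bigwedge^{k+1}M\otimes\OO(t-d)\to\bigwedge^{k+1}S_d\otimes\OO(t-d)\to\bigwedge^kM\otimes\OO(t)\to0 .
\]
The Koszul cycles in $\bigwedge^pS_d\otimes S_e$ are the sections of $\bigwedge^pM\otimes\OO(e)$. Hence $K_p(e)$ embeds in $H^1(\bigwedge^{p+1}M\otimes\OO(e-d))$. Since $H^j(\OO(t))=0$ for $0<j<n$, the connecting maps embed this group in $H^i(\bigwedge^{p+i}M\otimes\OO(e-id))$. Finally, $\bigwedge^{p+i}M$ is a direct summand of $M^{\otimes(p+i)}$.
\end{proof}

\subsection{The Bochner--Kodaira--Nakano criterion}
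Let $F$ be a Hermitian holomorphic vector bundle on a compact K\"ahler manifold $Z$ of dimension $n$. At a point $o\in Z$, choose coordinates such that $dz_1,\dots,dz_n$ are orthonormal at $o$. Write the curvature of the Chern connection at $o$ as $\sum_{\alpha,\beta}\Theta_{\alpha\beta}\,dz_\alpha\wedge d\bar z_\beta$.

Let $\Lambda^i$ be the space of $(0,i)$-covectors at $o$. Let $\xi_\alpha$ be exterior multiplication by $d\bar z_\alpha$, and let $\iota_\alpha$ be its adjoint. Define a Hermitian operator on $F_o\otimes\Lambda^i$ by
\[
A=\sum_{\alpha,\beta}\Theta_{\alpha\beta}\otimes\xi_\beta\iota_\alpha .
\]

\begin{theorem}[{\cite[Chapter VII, \S\S2 and 7]{De}}]\label{thm:BKN}
If $A$ is positive definite at every point of $Z$, then $H^i(Z,K_Z\otimes F)=0$.
\end{theorem}

Indeed, $A$ is the curvature term of the Bochner--Kodaira--Nakano identity on $F$-valued $(n,i)$-forms.

\subsection{An eigenvalue estimate}
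Let $Y$ be the Hermitian space with orthonormal basis $x_1,\dots,x_n$. The matrix units $E_{\alpha\beta}=x_\alpha\partial_\beta$ of $\mathfrak{gl}(Y)$ act as derivations on tensor products of symmetric powers of $Y$.

\begin{lemma}\label{lem:casimir}
Let $P=\Sym^{j_1}Y\otimes\dots\otimes\Sym^{j_\ell}Y$ and $1\le i\le n$. The Hermitian operator
\[
\EE=\sum_{\alpha,\beta}E_{\beta\alpha}\otimes\xi_\beta\iota_\alpha
\]
on $P\otimes\Lambda^i$ satisfies
\[
\EE\le j_1+\dots+j_\ell+(n-i)\min\{i,\ell\}.
\]
\end{lemma}

\begin{proof}
Letting $E_{\alpha\beta}$ act as $-\xi_\beta\iota_\alpha$ identifies $\Lambda^i$ with the representation $\bigwedge^iY^*$. Then $\EE=-\sum E_{\beta\alpha}\otimes E_{\alpha\beta}$. The Casimir element $\sum E_{\beta\alpha}E_{\alpha\beta}$ acts on the irreducible representation of highest weight $\nu$ by
\[
\chi(\nu)=\sum_{t=1}^n\nu_t(\nu_t+n+1-2t),
\]
and it acts on $\bigwedge^iY^*$ by $i(n+1-i)$.

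By Pieri's rule, each highest weight $\nu$ of $P$ is a partition of $j_1+\dots+j_\ell$ with at most $\ell$ nonzero parts. A highest weight $\mu$ of the tensor product of this constituent with $\bigwedge^iY^*$ is obtained by subtracting $1$ from $\nu_t$ for all $t$ in some subset $I\subset\{1,\dots,n\}$ with $i$ elements. On the corresponding constituent, $\EE$ is the scalar
\begin{equation}\label{eq:eigen}
\frac{\chi(\nu)+i(n+1-i)-\chi(\mu)}{2}=\sum_{t\in I}(\nu_t-t)+\frac{i(2n+1-i)}2 .
\end{equation}

Let $i'$ be the number of $t\in I$ with $\nu_t>0$, so that $i'\le\min\{i,\ell\}$. If $t\in I$ and $\nu_t=0$, then $\mu_t=-1$. Since $\mu$ is dominant, all larger indices then lie in $I$. So $I$ contains the last $i-i'$ indices, and
\[
\sum_{t\in I}t\ge\frac{i(i+1)}2+(i-i')(n-i).
\]
Therefore \eqref{eq:eigen} is at most $|\nu|+i'(n-i)$.
\end{proof}

\section{The main theorem}

Give $S$ the Hermitian product in which distinct monomials are orthogonal and $\|x_0^{a_0}\cdots x_n^{a_n}\|^2=a_0!\cdots a_n!$. It is invariant under $U(n+1)$, and $\partial_a$ is adjoint to multiplication by $x_a$. In this section we use the following notations.

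\begin{itemize}
\item $o=[1:0:\dots:0]$, with coordinates $z_\alpha=x_\alpha/x_0$ for $1\le\alpha\le n$. The Fubini--Study metric is normalized so that the $dz_\alpha$ are orthonormal at $o$. The curvature of $\OO(1)$ at $o$ is $\sum dz_\alpha\wedge d\bar z_\alpha$.
\item For $z\in\PP^n$, $Y_z\subset S_1$ is the space of linear forms vanishing at $z$, and $l_z$ spans its orthogonal complement. Thus $Y_o=Y$.
\item For $0\le j\le d$, $\WW_j$ is the $C^\infty$ subbundle of the trivial bundle $S_d\otimes\OO$ with fibers $l_z^{d-j}\Sym^jY_z$. Its fiber at $o$ is $W_j=x_0^{d-j}\Sym^jY$.
\end{itemize}

We have orthogonal $C^\infty$ decompositions
\[
S_d\otimes\OO=\WW_0\oplus\dots\oplus\WW_d,\qquad M=\WW_1\oplus\dots\oplus\WW_d .
\]

\begin{lemma}\label{lem:metric}
Let $\theta_1>\dots>\theta_d>0$ be real numbers with sum $d$, and put $\epsilon_j=\theta_{j+1}+\dots+\theta_d$ for $0\le j\le d$. There is a $U(n+1)$-invariant Hermitian metric on $M$ whose curvature preserves each $\WW_j$ and is given at $o$ by
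\[
\Theta_{\alpha\beta}|_{W_j}=\epsilon_j\,\delta_{\alpha\beta}-\theta_j\,E_{\beta\alpha}\qquad(1\le j\le d).
\]
\end{lemma}

\begin{proof}
We first decompose the trivial connection $\mathsf d$ of $S_d\otimes\OO$. The unitary transformation
\[
g(z)=\exp\sum_\alpha(\bar z_\alpha\,x_\alpha\partial_0-z_\alpha\,x_0\partial_\alpha)
\]
sends $x_\alpha$ to $x_\alpha-z_\alpha x_0+O(|z|^2)$. So it carries $W_j$ to the fiber of $\WW_j$ at a point with coordinates $z+O(|z|^2)$. Differentiating at $z=0$ and using homogeneity, we obtain
\[
\mathsf d=\nabla+\sum_{j=0}^{d-1}(\varphi_j-\varphi_j^*).
\]
Here $\nabla$ is a direct sum of unitary connections on the $\WW_j$, and $\varphi_j$ is a $(0,1)$-form with values in $\operatorname{Hom}(\WW_j,\WW_{j+1})$. At $o$,
\[
\varphi_j=\sum_\beta x_\beta\partial_0\,d\bar z_\beta,\qquad \varphi_j^*=\sum_\alpha x_0\partial_\alpha\,dz_\alpha .
\]
Put $\varphi_{-1}=\varphi_d=0$. The blocks of the equation $\mathsf d^2=0$ are $\nabla\varphi_j=0$ and $\varphi_{j+1}\wedge\varphi_j=0$, their adjoints, and
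\[
\nabla^2|_{\WW_j}=\varphi_j^*\wedge\varphi_j+\varphi_{j-1}\wedge\varphi_{j-1}^* .
\]

The $\theta_j$ are strictly decreasing with mean $1$, so $\epsilon_j<d-j$ for $1\le j\le d-1$. Hence the numbers
\[
t_j=1-\frac{\epsilon_j}{d-j}\qquad(0\le j\le d-1)
\]
satisfy $t_0=0$ and $t_1,\dots,t_{d-1}>0$. For $1\le j\le d$, multiply the metric of $\WW_j$ by the constant $t_1\cdots t_{j-1}$. This defines an invariant metric on $M$.

For the new metric, $\nabla$ is still unitary and the adjoint of $\varphi_j$ is $t_j\varphi_j^*$. The holomorphic structure of $M$ is the restriction of the $(0,1)$-part of $\mathsf d$. So the Chern connection is
\[
\nabla+\sum_{j=1}^{d-1}(\varphi_j-t_j\varphi_j^*).
\]
By the relations above, its curvature preserves each $\WW_j$ and acts on it as
\[
(1-t_j)\,\varphi_j^*\wedge\varphi_j+(1-t_{j-1})\,\varphi_{j-1}\wedge\varphi_{j-1}^* ,
\]
where the first term is absent for $j=d$. On $W_j$ we have
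\begin{align*}
\varphi_j^*\wedge\varphi_j&=(d-j)\sum_{\alpha,\beta}(\delta_{\alpha\beta}+E_{\beta\alpha})\,dz_\alpha\wedge d\bar z_\beta,\\
\varphi_{j-1}\wedge\varphi_{j-1}^*&=-(d-j+1)\sum_{\alpha,\beta}E_{\beta\alpha}\,dz_\alpha\wedge d\bar z_\beta .
\end{align*}
Thus $\Theta_{\alpha\beta}=\epsilon_j(\delta_{\alpha\beta}+E_{\beta\alpha})-\epsilon_{j-1}E_{\beta\alpha}$ on $W_j$. Since $\epsilon_{j-1}-\epsilon_j=\theta_j$, this is the assertion.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\theta_j$ and $\epsilon_j$ be as in Lemma \ref{lem:metric}, and let $1\le i\le n$. Suppose that $\gamma,\tau\ge0$ satisfy
\begin{equation}\label{eq:two}
j\theta_j-i\epsilon_j\le\gamma
\qquad\text{and}\qquad
(j+n-i)\theta_j-i\epsilon_j\le\gamma+\tau
\end{equation}
for $1\le j\le d$. Then $H^i(\PP^n,M^{\otimes k}(b))=0$ whenever
\[
k\gamma+i\tau<i(b+n+1).
\]
\end{proposition}

\begin{proof}
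We apply Theorem \ref{thm:BKN} to $F=M^{\otimes k}(b+n+1)$, using the metric of Lemma \ref{lem:metric} on $M$. By homogeneity it suffices to show that $A$ is positive definite at $o$.

The operator $A$ preserves each summand $W_{j_1}\otimes\dots\otimes W_{j_k}\otimes\Lambda^i$. After permuting the factors we may assume that $j_1\le\dots\le j_k$. Let $\EE_s$ be the operator $\sum E_{\beta\alpha}\otimes\xi_\beta\iota_\alpha$, with $E_{\beta\alpha}$ acting on the $s$-th factor only. Since $\sum\xi_\alpha\iota_\alpha=i$ on $\Lambda^i$, on our summand
\[
A=i(b+n+1)+i\sum_{s=1}^k\epsilon_{j_s}-\sum_{s=1}^k\theta_{j_s}\EE_s .
\]
With the convention $\theta_{j_{k+1}}=0$, summation by parts gives
\[
\sum_{s=1}^k\theta_{j_s}\EE_s=\sum_{\ell=1}^k(\theta_{j_\ell}-\theta_{j_{\ell+1}})(\EE_1+\dots+\EE_\ell).
\]
The coefficients on the right are nonnegative. Applying Lemma \ref{lem:casimir} to each partial sum, we get
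\[
\sum_{s=1}^k\theta_{j_s}\EE_s\le\sum_{s=1}^kj_s\theta_{j_s}+(n-i)\sum_{s=1}^{\min\{i,k\}}\theta_{j_s}.
\]
Now use the second inequality of \eqref{eq:two} for $s\le i$ and the first for $s>i$. This yields
\[
A\ge i(b+n+1)-k\gamma-i\tau>0 .\qedhere
\]
\end{proof}

We now choose the $\theta_j$ so that the first inequality of \eqref{eq:two} is an equality for $j\ge J$ and the second is an equality for $j\le J$.

\begin{proof}[Proof of Theorem \ref{thm:tensor}]
Put $u=n-i$, and for $0\le j\le d$ put
\[
R_j=\binom{i+d}{d}\Big/\binom{i+j}{j},\qquad B_j=\binom{n+j}{j}\Big/\binom{u+j}{j}.
\]
Then $R_J=R$, $B_J=B$ and $R_d=B_0=1$. For $1\le j\le d$,
\begin{equation}\label{eq:telescope}
R_{j-1}-R_j=\frac{iR_j}{j},\qquad \frac1{B_{j-1}}-\frac1{B_j}=\frac{i}{(u+j)B_j}.
\end{equation}
Define
\[
\theta_j=\theta\,\frac{(u+J)B}{(u+j)B_j}\quad(1\le j\le J),\qquad
\theta_j=\theta\,\frac{JR_j}{jR}\quad(J\le j\le d),
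\]
where $\theta>0$ is chosen so that $\sum\theta_j=d$. Both formulas give $\theta_J=\theta$. The sequence is strictly decreasing, because $B_j$ increases and $R_j$ decreases. Put
\[
\gamma=\theta J/R,\qquad \tau=u\theta .
\]

Let $j\ge J$. By \eqref{eq:telescope}, $i\epsilon_j=\theta J(R_j-1)/R$. Hence
\[
j\theta_j-i\epsilon_j=\gamma,\qquad (j+u)\theta_j-i\epsilon_j=\gamma+u\theta_j\le\gamma+\tau .
\]

Let $0\le j\le J$. By \eqref{eq:telescope},
\begin{equation}\label{eq:low}
i(\epsilon_j-\epsilon_J)=\theta(u+J)(B/B_j-1).
\end{equation}
So for $1\le j\le J$ we have
\[
(j+u)\theta_j-i\epsilon_j=(u+J)\theta-i\epsilon_J=\gamma+\tau,
\]
and therefore $j\theta_j-i\epsilon_j=\gamma+\tau-u\theta_j\le\gamma$. Thus \eqref{eq:two} holds for all $j$.

Since $\epsilon_0=d$, equation \eqref{eq:low} with $j=0$ gives $\theta(u+J)(B-1)\le id$. The hypothesis \eqref{eq:tensor} forces $b+n+1>0$, and it implies
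\[
k\gamma+i\tau=\theta\Big(\frac{kJ}{R}+iu\Big)<\frac{b+n+1}{d}\,\theta(u+J)(B-1)\le i(b+n+1).
\]
The theorem now follows from Proposition \ref{prop:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:dual} it suffices to prove that $K_p(e)=0$ for $0\le p<N(m)$. Put $i=m-1$, $u=n-i$ and $J=J(m)$. If $J>d$, then $N(m)<1$, and $K_0(e)=0$ because $e\ge2d-2\ge d$. So we may assume that $J\le d$. In the notation of Theorem \ref{thm:tensor}, we then have $N(m)=R\ge1$.

Let
\[
y=\frac1i\log\Big(1+\frac{2di}{d+u}\Big).
\]
Then $0<y\le\frac1i\log(1+2i)\le\log3$. By convexity of the exponential function on $[0,\log 3]$, we get $\exp(y)\le1+2y\le1+J/n$. Hence
\[
B=\prod_{t=u+1}^n\frac{t+J}{t}\ge\Big(1+\frac Jn\Big)^i\ge1+\frac{2di}{d+u}.
\]
Put $b=e-id$. Since $e\ge(i+1)(d-1)$, we have $b+n+1\ge d+u$. So the right side of \eqref{eq:tensor} is at least
\[
\frac RJ\big(2i(u+J)-iu\big)\ge2iR .
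\]
If $p<R$, then $p+i<2iR$. Theorem \ref{thm:tensor} gives $H^i(M^{\otimes(p+i)}(e-id))=0$, and Lemma \ref{lem:inject} gives $K_p(e)=0$.
\end{proof}

\section{Applications and examples}

\subsection{The shape of the Betti table}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By \eqref{eq:dual} we have $c-p_+(e)=p_-(\sigma-e)$, so it is enough to treat $p_-(e)$. Let $m=\lfloor e/(d-1)\rfloor$. The hypotheses give
\[
2\le m\le n,\qquad m-1\ge\frac{m+1}3\ge\frac{\eta n}3,\qquad n-m+1\ge\eta n .
\]
Therefore
\[
J(m)\le\Big\lceil\frac6\eta\log\Big(1+\frac{2d}\eta\Big)\Big\rceil\le C'\log d,
\]
where $C'$ depends only on $\eta$. Theorems \ref{thm:EEL} and \ref{thm:main} give $N(m)\le p_-(e)\le D(e)$. By \eqref{eq:D},
\[
\frac{D(e)}{N(m)}\le\frac{m+d}{m}\binom{m-1+J(m)}{m-1}\le d\,n^{J(m)}.
\]
This proves (1).

For (2), it now suffices to show that $\log D(e)/(\log n\log d)\to\infty$. Let $v\le w$ be the two numbers $m-1$ and $d$, and put $t=\lfloor\sqrt v\rfloor$. Then
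\[
\binom{v+w}{v}\ge\binom{t+w}{t}\ge\Big(\frac wt\Big)^t\ge w^{t/2}.
\]
Since $v\to\infty$, it follows that $\log\binom{v+w}{v}/(\log v\log w)\to\infty$. We conclude by \eqref{eq:D}, because $\log(m-1)/\log n\to1$.
\end{proof}

\begin{example}
Let $n\to\infty$ with $d/n\to\delta\in(0,\infty)$ and $q/n\to x\in(0,1)$. Put
\[
h(x)=(x+\delta)\log(x+\delta)-x\log x-\delta\log\delta .
\]
Corollary \ref{cor:main} and Stirling's formula locate both ends of the $q$-th row of the Betti table of the Veronese variety:
\[
\frac1n\log p_-(qd)\longrightarrow h(x),\qquad \frac1n\log\big(c-p_+(qd)\big)\longrightarrow h(1-x).
\]
\end{example}

\subsection{Fixed dimension}
Theorem \ref{thm:tensor} also gives a new proof, in characteristic zero, of the order of growth in Theorem \ref{thm:JP}.

\begin{corollary}
Let $1\le q\le n$ and $b\ge0$. Then $K_p(qd+b)=0$ if
\[
p+q<\frac{b+n+1}{d}\left(\binom{n+d}{q}\Big/\binom nq-1\right)-\frac{q(n-q)}d .
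\]
\end{corollary}

\begin{proof}
Take $i=q$ and $J=d$ in Theorem \ref{thm:tensor}. Then $R=1$, $B=\binom{n+d}{q}/\binom nq$ and $n-i+J\ge d$. Now apply Lemma \ref{lem:inject}.
\end{proof}

For $q\ge2$ and fixed $n$ and $b$, the leading term of this bound is
\[
(b+n+1)\,(n-q)!\,\frac{d^{q-1}}{n!}.
\]
So the constant in Theorem \ref{thm:JP} improves by the factor $(b+n+1)(n-q)!$.

\subsection{Arbitrary projective varieties}
Recall that $K_{p,q}(X,L^d)$ is the homology of the Koszul complex of $H^0(L^d)$ at the term $\bigwedge^pH^0(L^d)\otimes H^0(L^{qd})$.

\begin{proof}[Proof of Theorem \ref{thm:X}]
A general choice of $n+1$ sections of $L$ defines a finite surjective map $\pi:X\to\PP^n$ with $\pi^*\OO(1)=L$. The sheaf $\pi_*\OO_X$ is $\rho$-regular. Hence the finitely generated $S$-module
\[
T=\bigoplus_{t\in\mathbb Z}H^0(X,L^t)=\bigoplus_{t\in\mathbb Z}H^0(\PP^n,\pi_*\OO_X(t))
\]
has regularity at most $\rho$. Let $F_\bullet$ be its minimal free resolution, so that $F_j$ is a sum of modules $S(-a)$ with $a\le j+\rho$.

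For a subspace $U\subset T_d$, let $H_p(U)$ be the homology of the Koszul complex $\bigwedge^\bullet U\otimes T$ at the term $\bigwedge^pU\otimes T_{qd}$. The double complex $\bigwedge^\bullet S_d\otimes F_\bullet$ shows that $H_p(S_d)$ is filtered by subquotients of sums of the groups
\[
K_{p-j}(qd+jd-a),\qquad j\ge0,\quad a\le j+\rho .
\]
Here $qd+jd-a\ge qd-\rho\ge m(d-1)$. By Theorem \ref{thm:main}, $H_p(S_d)=0$ for all $p<N(m)$.

If $U\subset U'\subset T_d$ and $\dim U'/U=1$, there is an exact sequence
\[
H_p(U)\longrightarrow H_p(U')\longrightarrow H_{p-1}(U).
\]
So the vanishing for all $p<N(m)$ passes from $U$ to $U'$. Enlarging $S_d$ to $T_d$ one dimension at a time, we obtain $K_{p,q}(X,L^d)=H_p(T_d)=0$ for $p<N(m)$.
\end{proof}

\subsection{Varieties with nef anticanonical bundle}
For abelian varieties, Calabi--Yau manifolds and Fano manifolds, we get a bound which depends on $(X,L)$ only through the dimension.

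\begin{corollary}
Let $X$ be a smooth projective variety of dimension $n$ with $-K_X$ nef, and let $L$ be ample and base point free. If $3\le q\le n+1$ and $d\ge\max\{2,\,n+2-q\}$, then
\[
K_{p,q}(X,L^d)=0\qquad\text{for all }p<N(q-1).
\]
\end{corollary}

\begin{proof}
By the Kodaira vanishing theorem we may take $\rho=n+1$ in Theorem \ref{thm:X}. The hypothesis on $d$ gives $qd-n-1\ge(q-1)(d-1)$, so the theorem applies with $m=q-1$.
\end{proof}

\end{document}
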